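# A short proof that Gushel–Mukai sixfolds have a multiplicative Chow–Künneth decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolognesi and Laterveer proved that a Gushel–Mukai sixfold has a multiplicative Chow–Künneth decomposition modulo algebraic equivalence. Xu recently obtained this modulo rational equivalence. We give a short, self-contained proof of the stronger statement. It treats every sixfold directly, and uses only textbook intersection theory and the hard Lefschetz theorem.

## 1. Introduction

We work over $\mathbb C$, and Chow groups have rational coefficients. Let $V$ be a vector space of dimension 5, and let $G=\mathrm{Gr}(2,V)$. A *Gushel–Mukai (GM) sixfold* $X$ is a smooth six-dimensional intersection of a quadric with the cone over $G$ in $\mathbb P(\mathbb C\oplus\wedge^2V)$.

A *Chow–Künneth decomposition* of $X$ writes the diagonal as a sum $\Delta_X=\pi^0+\dots+\pi^{12}$ of orthogonal idempotents in $\mathrm{CH}^6(X\times X)$, where $\pi^k$ acts on cohomology as the projector onto $H^k(X,\mathbb Q)$. Following Shen and Vial [SV], it is *multiplicative* if
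$$\pi^k\circ\Delta^{sm}_X\circ(\pi^i\times\pi^j)=0\qquad\text{for }k\neq i+j .$$
Here the small diagonal $\Delta_X^{sm}\subset X^3$ is viewed as a correspondence from $X\times X$ to $X$.

**Theorem.** *Every GM sixfold has a multiplicative Chow–Künneth decomposition modulo rational equivalence, and hence also modulo algebraic equivalence.*

**Known results.** The statement modulo algebraic equivalence is the main theorem of Bolognesi and Laterveer [BL, Theorem 6.4]. The difficulty is to control the product of $\Delta_X$ with the second Chern class of the tautological bundle. For this they use:

- the Debarre–Kuznetsov Abel–Jacobi isomorphism with a double EPW sextic;
- the standard conjectures for that hyper-Kähler fourfold;
- a Franchetta property for $X\times X$;
- a spreading argument, to pass from the general sixfold to all sixfolds.

They leave rational equivalence open [BL, Remark 6.7].

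The statement modulo rational equivalence is due to Xu [Xu]. He deduces it, by further geometric arguments, from a criterion for double covers of varieties with trivial Chow groups [Xu, Theorem 1.1(iii)].

**What is new.** The contribution of this note is an elementary proof of the difficult step, Proposition 2 below. It needs none of the four ingredients listed above and no genericity assumption. The idea is to remove the ramification divisor of the double cover $X\to G$. The troublesome class is then swept out by a one-parameter family of affine quadrics, typically $\{x_1x_2=1\}\subset\mathbb A^4$. Such a quadric is an open subset of $\mathbb A^3$, so the relevant Chow group is zero.

Sections 2–4 contain the whole proof. The appendix, which is not needed for the Theorem, gives a different proof of Proposition 2 by Chern classes alone.

**Credit.** The covering involution is already used in [BL]. Section 4 is formal: it amounts to one direction of Xu's criterion, and I prove it to keep the note self-contained. The part of [Xu] that checks the criterion for GM sixfolds was not available to me. I therefore cannot compare it step by step with Section 3, or rule out an overlap of ideas.

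The quadrics of Section 3 come from the first quadric fibration of Debarre and Kuznetsov [DK, §2.3], who describe its degeneracy loci in terms of EPW sextics. The obstruction $c_1c_2-c_3$ in Lemma 1 is, up to a constant, the corank 2 class of Harris and Tu [HT]. The fibrewise localization argument goes back to Bloch and Srinivas [BS]. No result of these papers is assumed.

## 2. Notation

Since $X$ is smooth, it misses the vertex of the cone. After completing the square, we have
$$X=\{[t:\omega]\in\mathbb P(\mathbb C\oplus\wedge^2V)\ :\ \omega\text{ decomposable},\ t^2=q(\omega)\}$$
for a quadratic form $q$ on $\wedge^2V$. The projection $f\colon X\to G$ is a flat double cover, with involution $\iota\colon t\mapsto -t$. The divisor $R=\{t=0\}$ is fixed pointwise by $\iota$. Its complement is
$$X^\circ=\{\omega\in\wedge^2V\ :\ \omega\text{ decomposable},\ q(\omega)=1\}.$$
We write $\delta$ for the diagonal embedding of $X$ or of $X^\circ$.

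We use two standard facts about $G$ (see [F, Chapter 14]).

- The ring $\mathrm{CH}^*(G)$ is generated by the hyperplane class $s_1$ and the class $s_2$ of the lines in $\mathbb P(V)=\mathbb P^4$ that meet a fixed line.
- If $(e_\lambda)$ is the Schubert basis, with $e_\lambda$ of codimension $|\lambda|$, and $(e_\lambda^\vee)$ is the dual basis, then $\Delta_G=\sum_\lambda e_\lambda^\vee\times e_\lambda$.

Classes on $G$ and their pull-backs to $X$ or $X^\circ$ are denoted by the same letters.

## 3. The key vanishing

Let $E$ be the rank 4 bundle on $\mathbb P(V)$ with fibres $E_v=v\wedge V\subset\wedge^2V$. Let $q_v$ be the restriction of $q$ to $E_v$.

**Lemma 1.** *There is an irreducible closed curve $C\subset\mathbb P(V)$ such that $\operatorname{rank}q_v\le2$ for all $v\in C$.*

*Proof.* The quadratic forms of rank at most 2 in four variables are the products of two linear forms. They form a closed subvariety of dimension 7 in $\mathbb A^{10}$. So every component of the closed set $D=\{v:\operatorname{rank}q_v\le 2\}$ has codimension at most 3 in $\mathbb P^4$, and it suffices to show that $D$ is not empty.

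Let $H$ be the hyperplane class. The exact sequence $0\to\mathcal O(-2)\to V\otimes\mathcal O(-1)\to E\to0$ gives
$$c(E)=\frac{(1-H)^5}{1-2H}=1-3H+4H^2-2H^3+H^4 .$$
The determinant of $q_v$ is a section of $\mathcal O(6)$, so it vanishes on some irreducible threefold $Y\subset\mathbb P^4$.

Suppose that $D$ is empty. Then $q_v$ has constant rank 3 on $Y$, and its kernel is a line subbundle $K\subset E|_Y$. The rank 3 quotient $E'=E|_Y/K$ is self-dual, so its odd Chern classes vanish in $H^*(Y,\mathbb Q)$. Thus $c(E|_Y)=(1+c_1(K))(1+c_2(E'))$, which forces $c_3(E)=c_1(E)c_2(E)$ on $Y$. This says that $-2H^3=-12H^3$ on a projective threefold, which is absurd. ∎

**Proposition 2.** *We have $\delta_*s_2=0$ in $\mathrm{CH}_4(X^\circ\times X^\circ)$.*

*Proof.* Take $C$ as in Lemma 1, and put
$$W=\{(v,\omega)\in C\times X^\circ:\omega\in E_v\},\qquad Z=W\times_CW\subset C\times X^\circ\times X^\circ .$$
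The projections $W\to X^\circ$ and $Z\to X^\circ\times X^\circ$ are proper.

The curve $C$ is rationally equivalent to $\deg C$ times a line. So the incidence fourfold $\{(v,\ell)\in C\times G: v\in\ell\}$ pushes forward to $(\deg C)\,s_2$ on $G$. Its base change along the flat map $X^\circ\to G$ is $W$, so $[W]$ pushes forward to $(\deg C)\,s_2$ on $X^\circ$. Hence $(\deg C)\,\delta_*s_2$ is the push-forward of the diagonal $W\subset Z$. It is therefore enough to show that $\mathrm{CH}_4(Z)=0$.

Every vector in $E_v$ is decomposable, so the fibre $W_v$ is the affine quadric $\{q_v=1\}\subset E_v$. At a geometric point $v$ of $C$, the form $q_v$ is $x_1x_2$, $x_1^2$ or $0$ in suitable coordinates. Accordingly, $W_v$ is
$$(\mathbb A^1\setminus0)\times\mathbb A^2,\qquad \mathbb A^3\sqcup\mathbb A^3,\qquad\text{or}\qquad\emptyset .$$
Thus every geometric fibre $Z_v=W_v\times W_v$ is a disjoint union of open subsets of $\mathbb A^6$, and so $\mathrm{CH}_j(Z_v)=0$ for $j<6$. The same vanishing holds for the generic fibre $Z_\eta$, because rational Chow groups inject under algebraic field extensions. The localization sequence
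$$\bigoplus_{v\in C(\mathbb C)}\mathrm{CH}_4(Z_v)\longrightarrow \mathrm{CH}_4(Z)\longrightarrow \mathrm{CH}_3(Z_\eta)\longrightarrow0$$
now gives $\mathrm{CH}_4(Z)=0$. ∎

## 4. Proof of the Theorem

Let $\Gamma$ be the graph of $\iota$. Then $\tau=\frac12(\Delta_X-\Gamma)$ is the projector onto the anti-invariant part.

**Step 1: ambient classes kill $\tau$.** We claim that
$$\tau\cdot p_2^*z=0\quad\text{in }\mathrm{CH}^*(X\times X),\qquad\text{for all } z\in\mathrm{CH}^{>0}(G).\tag{1}$$

It suffices to treat the generators $z=s_1$ and $z=s_2$. In both cases $\delta_*z=\Delta_X\cdot p_2^*z$ vanishes on $X^\circ\times X^\circ$. For $s_1$ this holds because $s_1=[R]$ on $X$, and for $s_2$ it is Proposition 2.

So $\delta_*z$ is the sum of a cycle on $R\times X$ and a cycle on $X\times R$. The first is fixed by $\iota_1=(\iota\times\mathrm{id})_*$, and the second by $\iota_2=(\mathrm{id}\times\iota)_*$. Since $z$ is $\iota$-invariant, we get
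$$0=(1-\iota_1)(1-\iota_2)(\Delta_X\cdot p_2^*z)=(2\Delta_X-2\Gamma)\cdot p_2^*z .$$
This proves (1).

**Step 2: the projectors.** For $0\le i\le 6$, put
$$\varpi_i=\tfrac12\sum_{|\lambda|=i}e_\lambda^\vee\times e_\lambda\ \in\ \mathrm{CH}^6(X\times X).$$
These are orthogonal idempotents, because $f$ has degree 2. Their sum is
$$\tfrac12(f\times f)^*\Delta_G=\tfrac12(\Delta_X+\Gamma)=\Delta_X-\tau .$$
Hence
$$\pi^6=\varpi_3+\tau,\qquad \pi^{2i}=\varpi_i\ \ (i\ne3),\qquad \pi^{\rm odd}=0$$
are orthogonal idempotents with sum $\Delta_X$.

On cohomology, $\varpi_i$ has image in $H^{2i}(X)$. The image of $\tau$ is the anti-invariant cohomology, which the ample class $s_1$ kills by (1). The hard Lefschetz isomorphisms $s_1^k\colon H^{6-k}(X)\to H^{6+k}(X)$ commute with $\iota$, so the anti-invariant cohomology lies in degree 6.

Thus each $\pi^k$ has image in $H^k(X)$. As the $\pi^k$ sum to the identity, they form a Chow–Künneth decomposition.

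**Step 3: multiplicativity.** Let $T=X\times X$, and consider the ring $A=\mathrm{CH}^*(T\times X)$. View its elements as correspondences from $T$ to $X$, so that the projectors act on $A$ by composition. Classes from $G$ and the involution act through the last factor. Explicitly,
$$\varpi_i\circ\alpha=\tfrac12\sum_{|\lambda|=i}p_{T*}(\alpha\cdot e_\lambda^\vee)\times e_\lambda. \tag{2}$$
We obtain a decomposition
$$A=A_0\oplus\dots\oplus A_6\oplus A^- .$$
Here $A_i=\varpi_i\circ A$ is spanned by the classes $\gamma\times e_\lambda$ with $\gamma\in\mathrm{CH}^*(T)$ and $|\lambda|=i$. The summand $A^-=\tau\circ A$ consists of the anti-invariant classes.

For $\alpha\in A^-$ and $z\in\mathrm{CH}^{>0}(G)$, relation (1) gives
$$\alpha\cdot z=(\tau\cdot p_2^*z)\circ\alpha=0. \tag{3}$$
The summands therefore multiply as follows.

- $A_i\cdot A_j\subset A_{i+j}$, where $A_m=0$ for $m>6$. This holds because $\mathrm{CH}^*(G)$ is a graded ring.
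- $A_0\cdot A^-\subset A^-$, and $A_i\cdot A^-=0$ for $i>0$ by (3).
- $A^-\cdot A^-\subset A_6$. Indeed, if $\alpha,\beta\in A^-$, then $\alpha\beta$ is invariant, so $\tau$ kills it. For $|\lambda|<6$ we have $\alpha\beta\cdot e_\lambda^\vee=0$ by (3), so $\varpi_0,\dots,\varpi_5$ kill it by (2).

Give $A_i$ weight $2i$ and $A^-$ weight 6. The part of weight $k$ is then $\pi^k\circ A$, and the three rules say that weights add under multiplication.

Finally, $p_{13}^*\pi^i$ and $p_{23}^*\pi^j$ have weights $i$ and $j$, because $\pi^i$ and $\pi^j$ are idempotent. Composition with $\Delta_X^{sm}$ is pull-back by $\mathrm{id}_T\times\delta$, so
$$\Delta_X^{sm}\circ(\pi^i\times\pi^j)=p_{13}^*\pi^i\cdot p_{23}^*\pi^j .$$
This class has weight $i+j$. It is therefore killed by $\pi^k$ for every $k\ne i+j$. ∎

## Appendix. Proposition 2 by Chern classes alone

This argument can replace all of Section 3. Instead of the curve $C$, it uses the smoothness of the branch divisor $\{q=0\}\subset G$, which follows from that of $X$.

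*Set-up.* Let $U$ be the tautological rank 2 bundle on $X^\circ$. Let $\varphi\colon B\to X^\circ$ be the $\mathbb P^1\times\mathbb P^2$-bundle of flags $V_1\subset U\subset V_3\subset V$. Put $a=c_1(V_1^\vee)$ and $b=c_1((V_3/U)^\vee)$, and let $y_1,y_2$ be the Chern roots of $(V/V_3)^\vee$.

Since $\omega$ trivializes $\det U$, we have $(1+b)(1+y_1)(1+y_2)=(1-a^2)^{-1}$. Together with $s_2=c_2(V/U)$, this gives
$$\varphi^*s_2=a^2,\qquad y_1+y_2=-b,\qquad by_1y_2=b(a^2+b^2)=0,\qquad a^4=0. \tag{4}$$

The rank 2 bundle $P=V_1\wedge V_3$ consists of decomposable vectors and contains $\omega$. Let $L\subset P$ be the $q$-orthogonal line to $\omega$. Then $L\cong P/\mathbb C\omega$, so $c_1(L)=-(a+b)$.

Let $N\subset B$ be the zero scheme of $q|_L$, a section of $L^{-2}$. Let $\nu\in\mathrm{CH}_8(N)$ be its localized first Chern class, whose image in $B$ is $2(a+b)$. The class $\beta=a^3b\cap\nu$ satisfies
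$$\varphi_*\beta=2\varphi_*(a^3b^2)=2s_2 .$$

*Reduction.* Over $N$, we have $\omega+w\in X^\circ$ for every $w\in L$. So $(\omega,\omega+w)$ defines a map from the total space of $L|_N$ to $X^\circ\times X^\circ$. This map is proper, since its source embeds as a closed subscheme of $\mathrm{Fl}(1,3;V)\times X^\circ\times X^\circ$. On the zero section it equals $\delta\circ\varphi$.

The zero section pushes $\beta$ forward to the pull-back of $c_1(L)\cap\beta=-a^3b^2\cap\nu$ (see [F, §3.3]). It therefore suffices to show that $a^3b^2\cap\nu=0$.

*Vanishing.* Write $L=\wedge^2U'$, where $V_1\subset U'\subset V_3$ and $U'\neq U$. Over $N$, the point $[U']$ lies on the smooth branch divisor. Hence the bilinear form of $q$ pairs $L$ nontrivially with the affine tangent space $U'\wedge V$. It pairs $L$ trivially with $P$. So the rank 5 bundle
$$L^\vee\otimes\big((U'\wedge V)/P\big)^\vee$$
has a nowhere vanishing section on $N$.

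We have $U'/V_1\cong V_3/U$ and $V_3/U'\cong U/V_1$. Using (4), the top Chern class of this bundle is
$$2b\prod_{i=1}^2(2a+b+y_i)(a+2b+y_i)=4ab(2a+b)(a+2b)(a+b)=20\,a^3b^2 .$$
Hence $a^3b^2\cap\nu=0$. ∎

## References

[BL] M. Bolognesi and R. Laterveer, *Some motivic properties of Gushel–Mukai sixfolds*, arXiv:2201.11175.

[BS] S. Bloch and V. Srinivas, *Remarks on correspondences and algebraic cycles*, Amer. J. Math. 105 (1983), 1235–1253.

[DK] O. Debarre and A. Kuznetsov, *Gushel–Mukai varieties: linear spaces and periods*, Kyoto J. Math. 59 (2019), 897–953; arXiv:1605.05648.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[HT] J. Harris and L. W. Tu, *On symmetric and skew-symmetric determinantal varieties*, Topology 23 (1984), 71–84.

[SV] M. Shen and C. Vial, *The Fourier transform for certain hyperKähler fourfolds*, Mem. Amer. Math. Soc. 240 (2016), no. 1139.

[Xu] Z. Xu, *On motivic multiplicativity of cyclic covers*, arXiv:2611.01008 (2026).
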